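# Optimal exponential stability of planar Helmholtz transmission problems on Lipschitz partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability estimates for skeleton integral equations depend on the norm of the Helmholtz solution operator. This paper determines the worst-case growth of that norm in the plane. For arbitrary anisotropic, piecewise Lipschitz coefficients on an arbitrary Lipschitz partition, it is at most $e^{C|s|}$ for all wavenumbers $|s|\ge1$ in the closed right half-plane. This is Burq's bound for smooth media, and it is optimal. Junctions are allowed, and no condition is imposed on the size or sign of the jumps or on the Lipschitz constants. The proof uses a Carleman weight that determines its own convexity and is controlled by conservation laws of the complex eikonal equation.

## 1 Introduction

A composite medium can store waves for a long time, so that a small source excites a large field. The size of this amplification enters the wavenumber-explicit analysis of finite and boundary element methods. The model considered here is

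$$-\operatorname{div}(\mathbb A\nabla u)+s^2pu=F\quad\text{in }\mathbb R^2\tag{1.1}$$

with the Sommerfeld radiation condition, under the following conditions.

**(C1)** The coefficients $\mathbb A$ (real symmetric) and $p$ (real) are bounded and uniformly positive.

**(C2)** There are finitely many disjoint Lipschitz domains $\Omega_j$ with compact boundaries whose closures cover $\mathbb R^2$. The restrictions of $\mathbb A$ and $p$ to each $\Omega_j$ are Lipschitz.

**(C3)** The supports of $\mathbb A-\mathbb I$ and $p-1$ and the skeleton $\Sigma=\bigcup_j\partial\Omega_j$ lie in the disc $B_R$.

Let $\mathcal N(s):H^1(B_R)'\to H^1(B_R)$ be the solution operator of (1.1). Let $C_{\mathcal N}(s)$ be its norm with respect to $(\|\nabla v\|^2+|s|^2\|v\|^2)^{1/2}$ and the dual norm. Gräßle, Hiptmair and Sauter [GHS25] bound their layer potentials, Calderón operators and skeleton formulations in terms of $C_{\mathcal N}(s)$. Coercivity gives $C_{\mathcal N}(s)\le C|s|/\operatorname{Re}s$, which says nothing on the imaginary axis.

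**Theorem 1.1 (exponential stability).** *Under (C1)–(C3) there is $C>0$ such that (1.1) is well posed with*

$$C_{\mathcal N}(s)\le e^{C|s|}\qquad\text{whenever }\operatorname{Re}s\ge0,\ |s|\ge1.$$

*Moreover, $\mathcal N$ continues holomorphically to the discs $|s\pm\mathrm ik|<e^{-Ck}$, $k\ge1$.*

A homogeneous disc attains this rate (Remark 5.2). The theorem covers the planar piecewise Lipschitz setting of [GHS25] without impenetrable obstacle. Obstacles and higher dimensions are not treated.

**Main results and literature review.** The exponential bound is due to Burq [Bur98] for smooth media and to Bellassoued [Bel03] for a smooth penetrable obstacle. It holds for planar Lipschitz potentials [Sha19] and for one-dimensional coefficients of bounded variation [GS20, DS22]. The Carleman estimates for anisotropic jumps in [LL13, DFLVW17] require a single smooth or $C^{1,1}$ interface. Lipschitz interfaces are treated in [MS19] under star-shapedness and monotonicity, and in [LSW21] outside an exceptional set of frequencies.

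If $\mathbb A=\mathbb I$, one may ignore the structure of $p$ and obtain $\exp(Ck^{4/3}\log k)$ [KV19, Sha20]. The planar method of [LMNN25] reduces such losses to powers of $\log k$; see [Cam26] for eigenfunctions on surfaces. For merely bounded potentials, the underlying unique continuation estimates must lose a logarithm [KX26].

Theorem 1.1 allows anisotropic jumps and loses nothing. Its proof has three parts.

(a) A Carleman estimate holds with the *linear* interface cost $k$ per unit length, provided the weight solves a complex eikonal equation with a source $\mu\ge0$. This density must be large wherever the gradient of the weight is small or rough, so it is defined by a fixed point.

(b) The total mass of $\mu$ is bounded a priori. The third and fifth powers of the complex gradient of the weight are almost holomorphic. This forces the gradient itself to be almost holomorphic, so the mass is small relative to the gradient.

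(c) A maximal estimate across almost flat interfaces and a corona decomposition provide the gradient bounds needed in (b).

Several ingredients are classical. Solution-dependent conformal structures go back to Bers and Nirenberg [BN55]; see also [Ale12]. Identity (3.8) is that of Carleman and Hörmander [Hör65], and the complex eikonal equation is studied in [MT99]. Lemma 2.2 rests on Wolff's proof of the corona theorem.

**Outline and further contributions.** Section 2 collects the tools. Section 3 defines the weight and proves the Carleman estimate. Section 4 bounds $\mu$. Section 5 proves Theorem 1.1 and applies it to the skeleton integral equations.

## 2 Preliminaries

### 2.1 Notation and conformal structures

We identify $\mathbb R^2$ with $\mathbb C$, and 2-forms and absolutely continuous measures with their densities. For a disc $B$, set

$$\langle F\rangle_{\mathfrak p,B}=\Big(\frac1{|B|}\int_B|F|^{\mathfrak p}\Big)^{1/\mathfrak p},\qquad\langle F\rangle_B=\langle F\rangle_{2,B},\qquad[\sigma]=\sup_{x,r}\frac1r\int_{B(x,r)}|\sigma|.$$

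The odd kernels $K_j(z)=(-\bar z)^j/(\pi z^{j+1})$ satisfy $\bar\partial K_{j+1}=\partial K_j$. Hence $K_j*\sigma=\mathcal S^j\mathcal C\sigma$, where $\mathcal C=K_0*$ is the Cauchy transform and $\mathcal S=\partial\mathcal C$ is the Beurling transform, an $L^2$ isometry. If $\sigma$ is supported in a disc of radius $r$, a dyadic splitting of the kernel gives

$$\|\mathcal C\sigma\|_{\rm BMO}+r^{-2/\mathfrak p}\|\mathcal C\sigma\|_{L^{\mathfrak p}(\mathbb C)}\lesssim[\sigma],\qquad2<\mathfrak p<\infty.\tag{2.1}$$

A *conformal structure* is a measurable function $\nu$ with $|\nu|\le\nu_0<1$. A complex 1-form has *type (1,0)* if it is a pointwise multiple of $dz+\nu\,d\bar z$. There is a quasiconformal, hence quasisymmetric, homeomorphism $w$ of $\mathbb C$ such that the closed $L^2$ forms of type (1,0) are $H(w)\,dw$ with $H$ holomorphic. The $L^2$ norm of such a form on a set $E$ is comparable to that of $H$ on $w(E)$, and the form satisfies a reverse Hölder inequality [AIM09].

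**Lemma 2.1 (linear theory).** *There is $\mathfrak p_0(\nu_0)>2$ such that the system*

$$d\Theta=\sigma,\qquad\Theta-\mathsf b\text{ has type }(1,0)$$

*has the following properties for $2<\mathfrak p\le\mathfrak p_0$, and for all $2<\mathfrak p<\infty$ if $\nu=0$.*

(i) *For data supported in a disc of radius $r$, there is a unique solution in $L^{\mathfrak p}(\mathbb C)$, and $\|\Theta\|_{L^{\mathfrak p}}\lesssim r^{2/\mathfrak p}[\sigma]+\|\mathsf b\|_{L^{\mathfrak p}}$.*

(ii) *Let $\Theta$ be an $L^2$ solution on a disc $B$ and $e=[\sigma]+\langle\mathsf b\rangle_{\mathfrak p,B}$. Then $\langle\Theta-H(w)dw\rangle_{\mathfrak p,B}\lesssim e$ for some holomorphic $H$, and $\langle\Theta\rangle_{\mathfrak p,B/2}\lesssim\langle\Theta\rangle_B+e$.*

(iii) *If $[\sigma]+\|\mathsf b\|_\infty\lesssim M$, the solution from (i) satisfies $\langle\Theta\rangle_{2B}\lesssim\langle\Theta\rangle_B+M$ for every disc $B$.*

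*Proof.* Write $\Theta=P\,dz+(\nu P+b)\,d\bar z$ with $|b|\lesssim|\mathsf b|$. The system becomes $P=\mathcal C\sigma/(2\mathrm i)+\mathcal S(\nu P+b)$, a contraction when $\nu_0\|\mathcal S\|_{L^{\mathfrak p}}<1$. This and (2.1) give (i). Subtracting the solution for the data restricted to $B$ gives (ii).

For (iii), let $B=B(x,r)$ and split the data over $2^{l_0}B$ and the annuli $2^{l+1}B\setminus2^lB$, $l\ge l_0$, with $l_0$ a large constant. On $2^lB$, the $l$-th annulus contributes a form $H_l(w)dw$ of $L^2$ norm $\lesssim M2^lr$. Subtract from $H_l$ its Taylor polynomial of degree $n$ at $w(x)$. By quasisymmetry, the remainder has norm $\lesssim2^{-\gamma(n+1)l}M2^lr$ on $2B$, where $\gamma=\gamma(\nu_0)>0$. Fix $n$ with $\gamma(n+1)>1$. Summation gives a polynomial $Q$ of degree at most $n$ with $\langle\Theta-Q(w)dw\rangle_{2B}\lesssim M$. Such polynomials have comparable norms on $w(B)$ and $w(2B)$. ∎

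### 2.2 Results from harmonic analysis

A *tree* is a family of dyadic subintervals of a top interval that contains, with each member, all its ancestors up to the top. A family of dyadic intervals is *Carleson* if its members inside any dyadic interval $I$ have total length $\lesssim|I|$.

**(H1)** Let $\Gamma$ be an Ahlfors regular curve and $T_j^*$ the maximal truncated convolution with $K_j$. Then

$$\|T_j^*\sigma\|_{L^{1,\infty}(\Gamma)}\lesssim(1+j)^2\|\sigma\|_{L^1},\qquad\|T_j^*\sigma\|_{L^2(\Gamma)}^2\lesssim(1+j)^4[\sigma]\,\|\sigma\|_{L^1}.$$

See [Dav84], [Dav91, Part III] and [Tol14, Ch. 2]. Two derivatives of the kernel suffice by [Tol09, Thm. 1.3].

**(H2)** If $\lambda:\mathbb R\to\mathbb C$ has small Lipschitz constant $\eta$, the maximal singular integral with kernel $(y-y'+\lambda(y)-\lambda(y'))^{-1}-(y-y')^{-1}$ has $L^2$ norm $\lesssim\eta$ [CMM82].

**(H3)** Let $\phi$ be Lipschitz and $\eta>0$. The dyadic subintervals of an interval split into a Carleson family and trees whose tops form a Carleson family. For each tree there are an affine function $\phi_1$ of bounded slope and an $\eta$-Lipschitz function $\phi_0$ with $|\phi-\phi_1-\phi_0|\le\eta|I|$ on $100I$ for all its members $I$. The constants depend only on $\eta$ and $\operatorname{Lip}\phi$. This is the corona decomposition of [DS93].

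**(H4)** Let $G$ be smooth on the closed unit disc. Suppose $|\bar\partial G|^2+|\Delta G|\lesssim\Delta U$ for some $U$ with $0\le U\le U_0$, where $U_0\ge1$. Then the boundary values of $G$ have $L^\infty$ distance $\lesssim U_0$ from $H^\infty$. This is Wolff's theorem [Gar07, Thm. VIII.1.2], since $\Delta U\log(1/|z|)$ has Carleson norm $\lesssim U_0$.

**Lemma 2.2 (third and fifth powers).** *Let $U$ be a chord-arc Jordan domain with perimeter one and $\|f\|_{L^2(\partial U)}\le C_0$. Let $F_3,F_5$ be holomorphic near $\overline U$ with*

$$\int_{\partial U}|f^m-F_m|^{1/2}\le\kappa\qquad(m=3,5).$$

*Then $\oint_{\partial U}f\,dz\to0$ as $\kappa\to0$, uniformly for bounded $C_0$ and bounded chord-arc constant.*

*Proof.* Let $O$ be the outer function with boundary modulus

$$|O|^{-1}=\max\big\{1,\ |f|/\lambda,\ (|f^3-F_3|/\kappa)^{1/3},\ (|f^5-F_5|/\kappa)^{1/5}\big\},$$

positive at a point of maximal distance from $\partial U$. As $\lambda\to\infty$ and $\kappa\to0$, $\log|O|$ tends to zero in every $L^{\mathfrak p}(\partial U)$, $\mathfrak p<\infty$. Harmonic measure and arclength are uniformly $A_\infty$-equivalent by Lavrentiev's theorem, so $O\to1$ in $L^2(\partial U)$. Fix $\lambda$ large and replace $f,F_m$ by $Of/\lambda$ and $O^mF_m/\lambda^m$. After a conformal map, it remains to prove on the unit disc that $|f|\le1$ and $|f^m-F_m|\le\kappa$ imply $\operatorname{dist}(f,H^\infty)\to0$.

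Let $\kappa\ll\epsilon^{15}$ and $G_m=F_m/\epsilon^m$. The maximum principle gives $|G_3^5-G_5^3|\le1$ in the disc. Choose a smooth $\chi$ that vanishes on $[0,1]$ and equals one on $[2,\infty)$, and set

$$G=\chi(|G_5|)\,G_3^2/G_5.$$

Then $|\epsilon G-f|\lesssim\epsilon$ on the circle. Both $G_3$ and $G_5$ are bounded on the support of $\bar\partial G$, whence

$$|\bar\partial G|^2+|\Delta G|\lesssim\Delta\log(1+|G_3|^2+|G_5|^2).$$

Apply (H4) to the dilates of $G$ and pass to the limit. This gives $\operatorname{dist}(f,H^\infty)\lesssim\epsilon\log(1/\epsilon)$. ∎

## 3 A self-consistent Carleman weight

This section and the next prove the following estimate.

**Theorem 3.1 (compactly supported fields).** *For each $R'\ge R+2$ there is $C$ such that*

$$\|u\|_{H^1}\le e^{Ck}\|\operatorname{div}(\mathbb A\nabla u)+k^2pu\|_{L^2}$$

*for all $k\ge1/2$ and all $u\in H^1(\mathbb R^2)$ supported in $B_{R'}$.*

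### 3.1 Scaling and conformal structure

We may assume that $u$ is real and the right-hand side is finite. Add the circle $\partial B_{R'}$ to the skeleton and dilate by $k/\delta$, with a small constant $\delta$. Then $u$ is supported in $B_L$, where $L=R'k/\delta$, and

$$\operatorname{div}(\mathbb A\nabla u)+\delta^2pu=f.$$

All constants are independent of $k$ and $u$. We fix $\delta$ first, and then large constants $N$, $K$, $L_0$ in this order.

Extend each $\mathbb A|_{\Omega_j}$ to a Lipschitz elliptic matrix that equals $\mathbb I$ near infinity, and let $Z_j$ be its isothermal coordinate. Before dilation, $Z_j$ is bi-Lipschitz and belongs to $W^{2,4}_{\rm loc}$ [AIM09]. We dilate its values too. In $\Omega_j$, write $Z=Z_j$ and let $\partial,\bar\partial$ refer to $Z$. With $a=\sqrt{\det\mathbb A}$ and $q=\delta^2p/(4a\det DZ)$,

$$|\partial\bar\partial u+qu|\lesssim|f|+L^{-1}|\nabla u|,\qquad0<q_0\le q\le\tfrac14,\qquad\|\nabla q\|_{L^4(\Omega_j)}\lesssim L^{-1/2}.\tag{3.1}$$

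In particular, $|q(x)-q(y)|\lesssim(|x-y|/L)^{1/2}$ in $\Omega_j$.

Set $a_0=1+(a-1)\min\{1,\delta\operatorname{dist}(\cdot,\Sigma)\}$ and

$$\omega=a_0\,du+\mathrm i\big((\mathbb A\nabla u)_1dx_2-(\mathbb A\nabla u)_2dx_1\big).$$

With constants independent of $\delta$,

$$|\omega|^2\approx\mathrm i\,\omega\wedge\bar\omega\approx|\nabla u|^2,\qquad|d\omega|\lesssim\delta(|\nabla u|+|u|)+|f|.\tag{3.2}$$

Hence $\omega$ has type (1,0) for a conformal structure whose bound $\nu_0$ is independent of $u$ and $\delta$. Where $\nabla u=0$, take the structure of $dZ$. Outside the *strip* $\{\operatorname{dist}(\cdot,\Sigma)\le\delta^{-1}\}$ we have $\omega=2a\,\partial u\,dZ$, so the structure there is that of $dZ$.

### 3.2 Definition of the weight

For $i\in\mathbb Z^2$ let $D_i=B(i,10)$. Let $(\chi_i)$ be a smooth periodic partition of unity subordinate to the discs $B(i,1)$. Given finitely supported parameters $\vartheta_i\in[0,1]$ and $|\beta_i|\le1$, set

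$$\mu=K\max_i\vartheta_i1_{D_i},\qquad\beta=\sum_i\beta_i\chi_i.$$

Let $\Theta$ be the solution from Lemma 2.1(i) with $\sigma=\mathrm i\mu$ and $\mathsf b=\beta\,d\bar Z$. Its real part is closed, and the weight $\varphi$ is defined by $d\varphi=\operatorname{Re}\Theta$. Outside the strip, $\Theta=\alpha\,dZ+\beta\,d\bar Z$ with

$$\bar\partial\alpha-\partial\beta=\mu':=\frac{\mu}{2\det DZ},\qquad2\partial\varphi=\alpha+\bar\beta.\tag{3.3}$$

There $\alpha$ lies in $W^{1,4}_{\rm loc}$ and depends continuously on the parameters, locally uniformly.

Put $\vartheta_i=1$ if $\operatorname{dist}(i,\Sigma)\le\delta^{-1}+20$, and $\beta_i=0$ if $\operatorname{dist}(i,\Sigma)\le\delta^{-1}+10$. All other parameters with $i\notin B_L$ are zero. For the remaining ones we require

$$\beta_i=-q(i)\,b(\alpha(i)),\qquad\vartheta_i=\min\Big\{1,\ \Big(2-\frac{n_i}N\Big)_++\Big(\frac{No_i}{n_i}\Big)^2+\frac1L\Big\},\tag{3.4}$$

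where

$$b(t)=\frac{\bar t}{\max\{1,|t|^2\}},\qquad n_i=1+\sup_{D_i}|\alpha|,\qquad o_i=\operatorname{osc}_{D_i}\alpha.$$

If $L<L_0$, put $\vartheta_i=1$ for all $i\in B_L$ instead. Brouwer's theorem provides a solution, which is fixed from now on.

Call $i$ *bad* if $\vartheta_i=1$, and *good* if $i\in B_L$ and $\vartheta_i<1$. For good $i$ we have $|\alpha|\ge n_i/2\ge N/2$ on $D_i$. Hence the eikonal defect $E=\alpha\beta+q$ satisfies

$$|E|+|\nabla\beta|\lesssim o_i/n_i+L^{-1/2}\lesssim\min\{\sqrt{\vartheta_i},\,N^{-1}+L^{-1/2}\}\quad\text{on }B(i,1),\tag{3.5}$$

with constants independent of $N$ and $K$. For bad $i$ we have $\mu=K$ on $D_i$. Thus, in $B_L$ outside the strip and with constants depending on $K$,

$$|\bar\partial\alpha|+|\beta+q\,b(\alpha)|\lesssim\sqrt\mu,\qquad|E|\lesssim(1+|\alpha|)\sqrt\mu.\tag{3.6}$$

Finally, fix a cutoff $\psi$ with two bounded derivatives in $Z$. It vanishes outside $B_L$ and on $B(i,1)$ for bad $i$, and equals one in $B_L$ outside the discs $B(i,2)$ with $i$ bad.

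**Proposition 3.2 (linear growth).** *The density satisfies $[\mu]\lesssim1$.*

The proof occupies Section 4. By Lemma 2.1(i) and Morrey's embedding, the proposition implies

$$\operatorname{osc}_{B_L}\varphi\lesssim L.\tag{3.7}$$

### 3.3 The Carleman estimate

Let $\tilde q=\sum_iq(i)\chi_i$. On $\operatorname{supp}\psi$ we have $|\tilde q-q|+|\nabla\tilde q|\lesssim L^{-1/2}$. The constants in the next two lemmas are independent of $K$ unless indicated.

**Lemma 3.3 (good region).** *Every real $v\in H^2$ supported in $\operatorname{supp}\psi$ satisfies*

$$\int\min\{1,\mu\}(|\nabla v|^2+v^2)e^{2\varphi}\lesssim\int|\partial\bar\partial v+\tilde qv|^2e^{2\varphi}.$$

*Proof.* Work in one coordinate $Z$ with the norm of $L^2(e^{2\varphi})$. Set $e=|\alpha\beta+\tilde q|+|\nabla\beta|+|\nabla\tilde q|$. By (3.5), $e^2\lesssim\mu'/K$ on $\operatorname{supp}v$, and $e_0=\sup_{\operatorname{supp}v}e$ is as small as we wish.

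By (3.3), the adjoint of $D=\bar\partial+\beta$ is $-D'$ with $D'=\partial+\alpha$, and

$$\|DV\|^2=\|D'V\|^2+\|\sqrt{\mu'}V\|^2\tag{3.8}$$

for compactly supported $V\in H^1$. Define $F=\partial\bar\partial v+\tilde qv$ and

$$V=\partial v+\bar\beta v,\qquad W=\beta V+\bar\beta\bar V-(|\beta|^2+\tilde q)v.$$

The function $W$ is real, and $|v|+|\nabla v|\lesssim|V|+|W|$. Differentiation gives

$$\begin{aligned}DV&=F+W+v\,\bar\partial\bar\beta,\\ \partial W&=\beta D'V+\bar\beta(F+v\,\partial\beta)-(\alpha\beta+\tilde q)V+V\partial\beta+\bar V\partial\bar\beta-v\,\partial(|\beta|^2+\tilde q).\end{aligned}$$

With $\mathcal E=\|F\|+\|eV\|+e_0\|W\|$, these identities and (3.8) imply

$$\|DV\|\le\|W\|+C\mathcal E,\qquad\|\partial W\|\le\|W\|+C\mathcal E.$$

Since $W$ is real, expanding $\|\nabla W+W\nabla\varphi\|^2\ge0$ yields

$$4\|\partial W\|^2\ge\int(|\nabla\varphi|^2+\Delta\varphi)W^2e^{2\varphi}\ge64\|W\|^2.$$

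Here we used $|\nabla\varphi|\ge N/2-1$ and $\Delta\varphi=2\mu'+4\operatorname{Re}\partial\beta$. Consequently $\|W\|+\|\sqrt{\mu'}V\|\lesssim\mathcal E$. The last two terms of $\mathcal E$ are absorbed for large $K$ and small $e_0$. ∎

Write $\mathcal W=(|\nabla u|^2+u^2)e^{2\varphi}$.

**Lemma 3.4 (bad discs).** *Every bad $i$ satisfies*

$$\int_{B(i,2)}\mathcal W\le Ce^{-cK}\int_{D_i}\mathcal W+C_K\int_{D_i}f^2e^{2\varphi}.$$

*Proof.* Let $\tilde{\mathbb A}$ be the elliptic matrix of determinant one that represents the conformal structure. The imaginary part of $d\Theta=\mathrm i\mu$ reads $\operatorname{div}(\tilde{\mathbb A}\nabla\varphi)=K+\operatorname{div}\mathbf b$ in $D_i$, with $|\mathbf b|\lesssim1$.

Let $h_1$ be the $\tilde{\mathbb A}$-harmonic extension of $\varphi|_{\partial D_i}$, and let $G\in H_0^1(D_i)$ solve $-\operatorname{div}(\tilde{\mathbb A}\nabla G)=1$. Stampacchia's estimate gives $|\varphi-h_1+KG|\lesssim1$. By the Harnack and boundary Hölder estimates, $G\ge c$ on $B(i,2)$ and $G\le c/2$ on a boundary collar of fixed width. Let $\xi$ be a cutoff in $D_i$ that equals one off this collar.

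Complete $h_1$ to $h=h_1+\mathrm ih_2$ with $dh$ of type (1,0). The form $\Xi=\xi e^h\omega$ has type (1,0), and $d\Xi=e^h(d\xi\wedge\omega+\xi\,d\omega)$. Bogovskii's operator gives $\Xi_0\in H^1_0(D_i)$ with $d\Xi_0=d\Xi$ and $\|\Xi_0\|_{L^2}\lesssim\|d\Xi\|_{L^2}$. The difference is exact with compact support, so $\int(\Xi-\Xi_0)\wedge\overline{(\Xi-\Xi_0)}=0$. Since $\mathrm i\,\Xi\wedge\bar\Xi\approx|\Xi|^2$, this implies $\|\Xi\|_{L^2}\lesssim\|d\Xi\|_{L^2}$.

Testing the equation of $h_1$ with $(\xi u)^2e^{2h_1}$ and using Poincaré's inequality gives

$$\|e^{h_1}\xi u\|_{L^2}\lesssim\|\nabla(e^{h_1}\xi u)\|_{L^2}\lesssim\|e^{h_1}\nabla(\xi u)\|_{L^2}.$$

These two estimates and (3.2) show, for small $\delta$, that

$$\int\xi^2(|\nabla u|^2+u^2)e^{2h_1}\lesssim\int_{\rm collar}(|\nabla u|^2+u^2)e^{2h_1}+\int_{D_i}f^2e^{2h_1}.$$

Inserting $h_1=\varphi+KG+O(1)$ proves the claim. ∎

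*Proof of Theorem 3.1, given Proposition 3.2.* Lemma 3.3 for $v=\psi u$ and (3.1) give

$$\int\min\{1,\mu\}\mathcal W\lesssim\int f^2e^{2\varphi}+\frac1L\int\psi^2\mathcal W+\sum_{i\text{ bad}}\int_{B(i,2)}\mathcal W.$$

If $L<L_0$, then $\psi=0$. Otherwise $\min\{1,\mu\}\ge K/L$ in $B_L$, and the middle term is absorbed. Lemma 3.4 and the bounded overlap of the $D_i$ absorb the last term. Hence $\int\mathcal W\lesssim L\int f^2e^{2\varphi}$, and (3.7) concludes the proof. ∎

## 4 Linear growth of the density

We may assume $L\ge L_0$. Constants may now depend on $\delta,N,K$, but not on the finite number

$$M=1+[\mu].$$

The aim is the inequality $M\le\epsilon M+C_\epsilon$. In Sections 4.1 and 4.2, a bounded $\Omega_j$ is identified with its bi-Lipschitz image under $Z_j$. A disc in it is *regular* if it stays at least $40$ away from the strip in the original coordinates.

### 4.1 Energy estimates and conservation laws

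Set $S_l(B)=\sum_{i\in B}\vartheta_in_i^{2l}$, so that $S_0(B)\lesssim\mu(B)$ for radii $\gtrsim1$.

**Lemma 4.1 (energy).** *Let $B\subset B'$ be concentric regular discs whose radii differ by $h\ge C$. For $1\le l\le4$ and $c\in\mathbb C$,*

$$S_l(B)+\int_B\big((1+|\alpha|)^{2l}\mu+|\nabla\alpha^l|^2\big)\lesssim S_{l-1}(B')+\int_{B'}\Big(\frac{|\alpha^l-c|^2}{h^2}+\frac{(1+|\alpha|)^{2l}}L\Big).$$

*Proof.* By (3.6), $|\bar\partial\alpha^l|^2\lesssim\sum_i\vartheta_in_i^{2l-2}1_{D_i}$. Caccioppoli's inequality for $\bar\partial$ therefore bounds $\int|\nabla\alpha^l|^2$ on an intermediate disc. The local estimate

$$\operatorname{osc}_{D_i}F\lesssim\|\nabla F\|_{L^2(2D_i)}+\|\bar\partial F\|_{L^\infty(2D_i)}$$

then bounds $\sum_i(\operatorname{osc}_{D_i}\alpha^l)^2$. Since $\alpha(D_i)$ is connected, $\operatorname{osc}_{D_i}\alpha^l\gtrsim o_i(n_i-1)^{l-1}$. Hence (3.4) gives

$$\vartheta_in_i^{2l}\lesssim\vartheta_i+(\operatorname{osc}_{D_i}\alpha^l)^2+n_i^{2l}/L.$$

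Sum this inequality and use $n_i\lesssim1+\langle\alpha\rangle_{2D_i}$. ∎

For odd $m\le5$, define $\Phi_m=\alpha^m/m$ if $m>0$ and $\Phi_m=\psi\alpha^m/m$ if $m<0$.

**Lemma 4.2 (conservation laws).** *In $B_L$ outside the strip,*

$$\bar\partial\Phi_m=\partial(q\Phi_{m-2}+\varepsilon_m)+\sigma_m.\tag{4.1}$$

*For $m=3,5$, we have $\varepsilon_m=\alpha^{m-2}E$ and*

$$|\sigma_m|\lesssim(1+|\alpha|)^{m-1}\mu+(1+|\alpha|)^{m-3}|\nabla\alpha|^2+|\alpha|^{m-2}|\nabla q|.$$

*For $m\le1$, we have $|\varepsilon_m|\lesssim\sqrt\mu$ and $[\sigma_m]\lesssim M$, uniformly in $m$. Moreover, $\beta=q\Phi_{-1}+\varepsilon_1$.*

*Proof.* Multiply (3.3) by $\alpha^{m-1}$ and substitute $\alpha\beta=E-q$ to obtain

$$\bar\partial\frac{\alpha^m}m=\partial\Big(\frac{q\alpha^{m-2}}{m-2}+\alpha^{m-2}E\Big)+\alpha^{m-1}\mu'-\frac{m-1}{m-2}\alpha^{m-2}\partial q-(m-1)\alpha^{m-3}E\,\partial\alpha.$$

With (3.6), this settles $m=3,5$. The case $m=1$ is (3.3) with $\varepsilon_1=(1-\psi)\beta+\psi E/\alpha$.

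For $m<0$, multiply the identity by $\psi$. We have $|\nabla\psi|\lesssim\mu$, and $|\alpha|\ge2$ on $\operatorname{supp}\psi$. Hence (3.5) gives

$$|\sigma_m|\lesssim\mu+|\nabla q|+\psi|\nabla\alpha|^2/|\alpha|^2.$$

For good $i$, Caccioppoli's inequality and (3.4) bound the integral of the last term over $B(i,1)$ by $C\mu(D_i)$. This controls discs of radius at least one. On smaller discs, use the local $L^4$ estimate $\|\nabla\alpha\|_{L^4(B(i,1))}\lesssim o_i+1\lesssim n_i$. Finally, $[\nabla q]\lesssim1$ by (3.1). ∎

### 4.2 Estimates within one subdomain

**Lemma 4.3 (large and almost constant gradient).** *There is $\epsilon_0>0$ with the following property. If $B$ is a regular disc of radius $r$, $|g|\ge M/\epsilon_0^2$ and $\langle\alpha-g\rangle_B\le\epsilon_0|g|$, then*

$$\mu(B/8)\lesssim r^{1/2}+r^2/L.$$

*Proof.* We may assume that $r$ is large. On $B$, $\alpha$ is the sum of $\mathcal C(\mu'1_B)+\mathcal S(\beta1_B)$ and a holomorphic function. By (2.1), its BMO norm on $\frac34B$ is $\lesssim\epsilon_0|g|$.

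*Step 1* (decay of the oscillation). Fix $y\in B/4$ and let $C\le\rho\le r/16$. Let $g_\rho$ be the mean of $\alpha$ on $B_\rho=B(y,\rho)$, and set

$$X_\rho=\langle\alpha-g_\rho\rangle_{3/2,B_\rho},\qquad Y_\rho=\mu(B_\rho)/\rho,\qquad h_\rho=(\rho/L)^{1/2}+1/\rho.$$

Suppose $|g_\rho-g|\le|g|/2$. Then $|b(\alpha)-b(g_\rho)|\lesssim|\alpha-g_\rho|/|g|$, and (3.6) gives

$$\langle\beta+q(y)/g_\rho\rangle_{3/2,B_\rho}\lesssim\mathcal E_\rho:=\epsilon_0(X_\rho+Y_\rho)+h_\rho/\epsilon_0.\tag{4.2}$$

Equations (3.3) and (4.1) combine to

$$\mu'=-\bar\partial\frac{(\alpha-g_\rho)^2(\alpha+2g_\rho)}{3g_\rho^2}-\partial\Big(\beta-\frac{q\alpha+\varepsilon_3}{g_\rho^2}\Big)+\frac{\sigma_3}{g_\rho^2}.\tag{4.3}$$

By the John–Nirenberg inequality, the modulus of the first fraction has mean $\lesssim\epsilon_0X_\rho$. Lemma 4.1 gives

$$\int_{B_{\rho/2}}\big((1+|\alpha|)^2\mu+|\nabla\alpha|^2\big)\lesssim\rho(Y_\rho+|g|^2h_\rho).$$

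Hence $\rho^{-1}\int_{B_{\rho/2}}|\sigma_3|+\langle\varepsilon_3\rangle_{1,B_{\rho/2}}\lesssim Y_\rho+|g|^2h_\rho$. The mean oscillation of $q\alpha$ is $\lesssim X_\rho+|g|h_\rho$. Testing (4.3) with a cutoff therefore gives $Y_{\rho/4}\lesssim\mathcal E_\rho$.

On $B_{\rho/4}$, split $\alpha$ into the Cauchy transform of $\mu'$, the Beurling transform of $\beta+q(y)/g_\rho$, and a holomorphic remainder. With (4.2), this yields

$$X_{\theta\rho}+Y_{\theta\rho}\le C\theta X_\rho+C_\theta\mathcal E_\rho\le\tfrac12(X_\rho+Y_\rho)+Ch_\rho/\epsilon_0,$$

if first $\theta$ and then $\epsilon_0$ are chosen small.

Along the radii $\theta^jr/16$, the sum of the $X_\rho$ is thus $\lesssim\epsilon_0|g|+1/\epsilon_0\lesssim\epsilon_0|g|$. This preserves the assumption on $g_\rho$ down to a bounded radius. Since $|\bar\partial\alpha|\lesssim1$, we conclude that $|\alpha-g|\le|g|/2$ on $B/4$.

*Step 2* (mass). Now $n_i\approx|g|$ whenever $D_i\subset B/4$. For discs concentric with $B$ and $r/8\le\rho\le r/5$, Lemma 4.1 gives

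$$S_0(B_\rho)\le C|g|^{-2}S_0(B_{\rho+r^{3/4}})+C(r^{1/2}+r^2/L).$$

The first coefficient is at most $1/2$. Iterate about $r^{1/4}$ times and use $S_0(B)\lesssim r^2$. ∎

Consider a boundary chart in which $\Omega_j$ is $\{x_2>\phi(x_1)\}$. Associate with an interval $I$ the Whitney box

$$W(I)=\{x_1\in I,\ |I|/2<x_2-\phi(x_1)\le|I|\}.$$

Let $x_I$ be the boundary point above the midpoint of $I$, and set $\mathsf a(I)=\langle\Theta\rangle_{B(x_I,|I|)}$. For a finite tree $\mathcal T$, define

$$W(\mathcal T)=\bigcup_{I'\in\mathcal T}W(I'),\qquad d(y)=\min_{I'\in\mathcal T}\big(|I'|+\operatorname{dist}(y,I')\big).$$

All trees below consist of intervals longer than a large constant $\ell_*$ and much shorter than the chart.

**Lemma 4.4 (moderate gradient).** *For all $\Lambda,\epsilon>0$ there is $C_{\Lambda,\epsilon}$ with the following property. If $\mathcal T$ has top $I$ and $\mathsf a(I')\le\Lambda M$ for all $I'\in\mathcal T$, then*

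$$\mu(W(\mathcal T))\le(\epsilon M+C_{\Lambda,\epsilon})|I|.$$

*Likewise, $\mu(B)\le(\epsilon M+C_{\Lambda,\epsilon})r$ if $B$ has radius $r$, $8B$ is regular and $\langle\alpha\rangle_B\le\Lambda M$.*

*Proof.* Let $\ell=|I|$ and

$$U_t=\{t\,d(x_1)<x_2-\phi(x_1)<\ell/t\},\qquad\tfrac1{16}\le t\le\tfrac14.$$

These domains are uniformly chord-arc, have perimeter $\approx\ell$ and contain $W(\mathcal T)$. Choose a cutoff $\chi$ supported in $U_{1/16}$ and equal to one on $U_{1/10}$, with $|\nabla\chi|\lesssim1/\operatorname{dist}(\cdot,\Sigma)$. For the second assertion, use concentric discs and $\ell=r$ instead.

The support of $\chi$ is covered by $\lesssim\ell$ regular Whitney discs with bounded overlap. The radii of those that meet $\operatorname{supp}\nabla\chi$ sum to $\lesssim\ell$. By Lemma 2.1, every $L^{\mathfrak p}$ mean of $\alpha$ on these discs is $\lesssim M$, with constants depending on $\Lambda$ and $\mathfrak p$. Summing Lemma 4.1 over the discs gives

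$$\int_{\operatorname{supp}\chi}\big((1+|\alpha|)^{2l}\mu+|\nabla\alpha^l|^2\big)\lesssim M^{2l}\ell,\qquad1\le l\le4.\tag{4.4}$$

This gains one factor $M$ over the product of $M^{2l}$ and the mass bound $M\ell$.

Fix $m\in\{3,5\}$. Set $\Psi_j=\chi q^j\Phi_{m-2j}$ and $\tilde\varepsilon_j=\chi q^j\varepsilon_{m-2j}$ for $j\ge0$. Lemma 4.2, (3.1), (3.6) and (4.4) show

$$\bar\partial\Psi_j=\partial(\Psi_{j+1}+\tilde\varepsilon_j)+\tilde\sigma_j+1_{\{j=0\}}\Phi_m\bar\partial\chi$$

with

$$\ell^{-1}\|\tilde\sigma_j\|_{L^1}+\ell^{-1/2}\|\tilde\varepsilon_j\|_{L^2}\lesssim2^{-j}M^{m-1}.$$

Since $\|\Psi_j\|_{L^2}\to0$, these equations telescope to

$$\Psi_0=H_m+\sum_{j\ge0}\big(K_j*\tilde\sigma_j+\mathcal S^{j+1}\tilde\varepsilon_j\big),\qquad H_m=\mathcal C(\Phi_m\bar\partial\chi).$$

The function $H_m$ is holomorphic in $U_{1/10}$.

The average over $t\in[\frac18,\frac14]$ of arclength on $\partial U_t$ has density $\lesssim1/\operatorname{dist}(\cdot,\Sigma)\lesssim1$. Apply the weak bound in (H1) with Kolmogorov's inequality to the terms $K_j*\tilde\sigma_j$, and the $L^2$ bound to the others. For some such $t$ and both values of $m$, this gives

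$$\int_{\partial U_t}|\alpha/M|^2\lesssim\ell,\qquad\int_{\partial U_t}\big|(\alpha/M)^m-mH_m/M^m\big|^{1/2}\lesssim M^{-1/2}\ell.$$

If $M$ is large, Stokes' theorem and Lemma 2.2 yield

$$\mu(U_t)=\Big|\oint_{\partial U_t}\alpha\,dZ+\beta\,d\bar Z\Big|\le(\epsilon M+C)\ell.$$

For bounded $M$, the assertion follows from the definition of $M$. ∎

**Lemma 4.5 (single disc).** *If $B$ has radius $r$ and $8B$ is regular, then $\mu(B)\le(\epsilon M+C_\epsilon)r$ for every $\epsilon>0$.*

*Proof.* By Lemma 4.4, we may assume $\mathsf a:=\langle\alpha\rangle_B\ge\Lambda M$, with $\Lambda$ as large as we wish. Lemma 2.1 gives a holomorphic $H$ with

$$\langle\alpha-H\rangle_{4B}\lesssim M,\qquad\langle H\rangle_{4B}\approx\langle H\rangle_B\approx\mathsf a.$$

By normal families, $H$ has boundedly many zeros in $2B$, and $|H|\ge c_\epsilon\mathsf a$ on $B$ outside discs of radius $\epsilon r$ about them. These discs carry mass $\lesssim\epsilon Mr$. Cover the rest of $B$ by $C_\epsilon$ discs of sufficiently small radius $c'_\epsilon r$. For large $\Lambda$, Lemma 4.3 applies to their eightfold enlargements, with $g$ the value of $H$ at the centre. ∎

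### 4.3 A maximal estimate across the interface

Call a tree $\mathcal T$ with top $I$ *$\eta$-flat* if:

- it has the approximation property in (H3);
- its intervals have lengths between $\ell_*/\eta$ and $\eta^2L$;
- in a large fixed multiple of $B(x_I,|I|)$, the graph of $\phi$ is the whole skeleton and separates two subdomains $\Omega_\pm$.

Let $\ell=|I|$ and shear the coordinates so that $\phi_1=0$. Then $|\phi-\phi_0|\lesssim\eta d$ on $50I$. Locally, the strip therefore lies in the layer

$$\mathcal L=\{|x_2-\phi_0(x_1)|\le C\eta\,d(x_1)\}.$$

Multiply the coordinates $Z_\pm$ of $\Omega_\pm$ by constants so that, near $x_I$,

$$dZ_\pm=dx_1+\tau_\pm dx_2+O(\eta),\qquad\operatorname{Im}\tau_\pm\gtrsim1,\quad|\tau_\pm|\lesssim1.\tag{4.5}$$

This is possible because $DZ_\pm$ varies by $O((\ell/L)^{1/2})$. Let $\varpi=dZ_\pm$ on $\Omega_\pm$, and write $P(y)=(y,\phi_0(y))$. Let $B$ be the disc of radius $10\ell$ about the point $P$ above the midpoint of $I$.

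**Lemma 4.6 (maximal estimate).** *There is $\gamma>0$ such that, for small $\eta$ and all $g\in\mathbb C$, the function*

$$\mathcal M_g(y)=\sup_{d(y)\le t\le4\ell}\langle\Theta-g\varpi\rangle_{B(P(y),t)}$$

*satisfies*

$$\ell^{-1/2}\|\mathcal M_g\|_{L^2(I)}\lesssim\mathsf m:=M+\langle\Theta-g\varpi\rangle_B+\eta^\gamma|g|.$$

*The constant is independent of $\eta$.*

*Proof.* Fix $2<\mathfrak p'<\mathfrak p\le\mathfrak p_0$ and set $\gamma=1/\mathfrak p'-1/\mathfrak p$.

*Step 1* (localisation). Let $\chi$ pass from zero below $\mathcal L$ to one above it, with $|\partial_1\chi|+\eta|\partial_2\chi|\lesssim1/d$. Set $\varpi'=\chi\,dZ_++(1-\chi)\,dZ_-$. By (4.5), $|d\varpi'|\lesssim1_{\mathcal L}/d$, so $[d\varpi']\lesssim\eta$.

Let $\zeta$ be a cutoff in $B$ that equals one on $B/2$, and put $\Theta'=\zeta(\Theta-g\varpi')$. Since $[F]\lesssim\|F\|_{L^2}$ for every $F$, we have $[d\Theta']\lesssim\mathsf m$. The layer has relative area $\lesssim\eta$ in every disc that defines $\mathcal M_g$. It therefore suffices to estimate the bounded function

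$$\mathcal M(y)=\sup_{t\ge d(y)}\langle\Theta'\rangle_{B(P(y),t)},\qquad y\in20I.$$

*Step 2* (comparison with a straight interface). Let $d(y)\le t\le\ell$ and $B_t=B(P(y),t)$. Lemma 2.1(ii) gives

$$\langle\Theta'\rangle_{\mathfrak p,B_t}\lesssim\mathcal M(y)+\mathsf m+|g|.\tag{4.6}$$

Let $Z^0=x_1-y+\tau_\pm(x_2-\phi_0(y))$ on the upper and lower half of $B_t$. Off $\mathcal L$, the conformal structure of $Z^0$ differs from ours by $O(\eta)$. Hölder's inequality, (4.6) and Lemma 2.1(ii) for the structure of $Z^0$ give a holomorphic $H$ with

$$\langle\Theta'-H(Z^0)dZ^0\rangle_{B_t}\lesssim\mathsf m+\eta^\gamma\mathcal M(y).\tag{4.7}$$

Let $\xi$ be a radial cutoff that vanishes on $B_{t/2}$ and equals one outside $B_t$. Define

$$\kappa_\pm=\frac1{Z_\pm-Z_\pm(P(y))},\qquad\kappa=\chi\kappa_++(1-\chi)\kappa_-,\qquad c(y,t)=\int d\xi\wedge\kappa\Theta'.$$

On $\operatorname{supp}d\xi$ we have $|\kappa-1/Z^0|\lesssim\eta/t$. By Cauchy's formula, $c(y,t)$ equals $2\pi\mathrm iH(0)$ up to the error in (4.7). Hence

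$$\langle\Theta'\rangle_{B_{\theta t}}\lesssim|c(y,t)|+\theta\mathcal M(y)+\theta^{-1}\big(\mathsf m+\eta^\gamma\mathcal M(y)\big).$$

Means over radii larger than $\theta\ell$ are $\lesssim\mathsf m/\theta$. Choosing $\theta$ and then $\eta$ small gives

$$\mathcal M(y)\lesssim\mathsf m+\sup_{d(y)\le t\le\ell}|c(y,t)|.\tag{4.8}$$

*Step 3* (singular integrals). Stokes' theorem gives

$$-c(y,t)=\int\xi\kappa\,d\Theta'+\int_{\mathcal L}\xi\,d\kappa\wedge\Theta'+\int_{B\setminus\mathcal L}\xi\,d\kappa\wedge\Theta'.\tag{4.9}$$

We estimate the supremum over $t$ of each term in $L^2(20I)$. By (H1) in the coordinates $Z_\pm$, the first term contributes $\lesssim\mathsf m\ell^{1/2}$.

For the second term, let $G(y)=1+\langle\Theta'\rangle_{B(P(y),C\eta d(y))}$. Then (4.6) gives $G\lesssim\eta^{-2/\mathfrak p}(\mathcal M+\mathsf m+|g|)$. The part of the integral in which $d$ falls on $\kappa_\pm$ is bounded by

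$$C\eta\int_{20I}\frac{d(y')\,G(y')}{|y-y'|^2+d(y')^2}\,dy'.\tag{4.10}$$

This has norm $\lesssim\eta\|G\|_{L^2}$, because the adjoint operator is dominated by $C\eta$ times the Hardy–Littlewood maximal operator.

The remaining part is $\int\xi(\kappa_+-\kappa_-)\,d\chi\wedge\Theta'$. Cut $\mathcal L$ into columns of width $\approx\eta d$. Spread the integral of $d\chi\wedge\Theta'$ over each column uniformly along the graph of $\phi_0$ in that column. The resulting density is $\lesssim G$, and the error is again bounded by (4.10). On the graph, $Z_\pm(P(y))-y$ has Lipschitz constant $\lesssim\eta$. Hence (H2) bounds the main part by $C\eta\|G\|_{L^2}$. Altogether, the second term of (4.9) contributes

$$\lesssim\eta^\gamma\|\mathcal M\|_{L^2}+\mathsf m\ell^{1/2}.$$

Up to another error (4.10), the third term is a constant multiple of $(\xi\,\partial K_0)*(\zeta\beta1_{\Omega_\pm})$, summed over the two sides and taken in the coordinate $Z_\pm$. Since $\beta$ is bounded, the cutoff may be taken radial in that coordinate at the price of a bounded error. Set $\Psi_j=\zeta q^{j+1}\Phi_{-1-2j}1_{\Omega_\pm}$. These functions vanish near $\Sigma$, and Lemma 4.2 gives

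$$\bar\partial\Psi_j=\partial(\Psi_{j+1}+\tilde\varepsilon_j)+\tilde\sigma_j,\qquad|\Psi_j|\lesssim2^{-j},\quad|\tilde\varepsilon_j|\lesssim2^{-j}\sqrt\mu,\quad[\tilde\sigma_j]\lesssim2^{-j}M.$$

A dyadic sum shows $\int_{|z-z_0|\ge1}\sqrt\mu\,|z-z_0|^{-2}\lesssim\sqrt M$. We may therefore replace $\zeta\beta1_{\Omega_\pm}$ by $\Psi_0$. The identity $\partial K_j=\bar\partial K_{j+1}$ and two integrations by parts give

$$(\xi\,\partial K_j)*\Psi_j=(\xi\,\partial K_{j+1})*\Psi_{j+1}+(\xi K_{j+1})*\tilde\sigma_j+O\big((1+j)2^{-j}M\big).$$

Sum over $j$ and apply (H1). The third term contributes $\lesssim M\ell^{1/2}$.

Thus (4.8) gives $\|\mathcal M\|_{L^2}\lesssim\mathsf m\ell^{1/2}+\eta^\gamma\|\mathcal M\|_{L^2}$, and the last term is absorbed. ∎

**Lemma 4.7 (flat trees).** *There is $\eta>0$ such that every $\eta$-flat tree $\mathcal T$ with top $I$ satisfies $\mu(W(\mathcal T))\le(\epsilon M+C_\epsilon)|I|$ for every $\epsilon>0$.*

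*Proof.* It suffices to remove the subtrees below a disjoint family of total length at most $(1-c)|I|$ and to prove the estimate for what remains. Here $c>0$ must be independent of $\epsilon$. The removed subtrees are again flat, so iteration produces a geometric series.

Fix a constant $\epsilon_1\ll\epsilon_0$, then a large integer $n$, and then $\Lambda$ large and $\eta$ small.

*Case a: $\mathsf a(I)\le\Lambda M$.* Lemmas 2.1(iii) and 4.6 show that $\{\mathcal M_0>C\Lambda M\}$ has measure at most $|I|/2$ for large $C$. Remove the subtrees below the maximal members of $\mathcal T$ contained in this set. Every remaining interval $I'$ contains a point with $\mathcal M_0\le C\Lambda M$ and $d\le|I'|$. Hence $\mathsf a(I')\lesssim\Lambda M$, and Lemma 4.4 applies.

*Case b: $\mathsf a:=\mathsf a(I)>\Lambda M$.* The argument for (4.7), applied to $\Theta$ on $B$, and Lemma 2.1(iii) give

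$$\langle\Theta-H(Z^0)dZ^0\rangle_B\lesssim(\Lambda^{-1}+\eta^\gamma)\mathsf a.$$

The means of $H(Z^0)$ on $B$ and $B/2$ are therefore both $\approx\mathsf a$. By normal families, $H(Z^0)$ takes a value $g$ with $|g|\approx\mathsf a$ on the straight interface above $I$.

Let $I_1$ be the dyadic descendant of $I$ of generation $n$ at that point. Remove the subtrees below all other descendants of this generation. Lemma 4.5 bounds the mass of the finitely many boxes in earlier generations. If $I_1\notin\mathcal T$, we are done.

Otherwise apply Lemma 4.6 to the subtree below $I_1$, with this $g$. For that subtree,

$$\mathsf m\lesssim\big(2^{-n}+2^n(\Lambda^{-1}+\eta^\gamma)\big)\mathsf a.$$

By the choice of constants, $\{\mathcal M_g>\epsilon_1|g|\}$ has measure at most $|I_1|/2$, and $|g|\ge M/\epsilon_1^2$. Remove the subtrees below the maximal members contained in this set. Each remaining box $W(I')$ with $I'\subset I_1$ is covered by boundedly many discs to whose enlargements Lemma 4.3 applies. The total mass of these boxes is

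$$\lesssim\sum_{I'\subset I_1,\ |I'|\ge1}\big(|I'|^{1/2}+|I'|^2/L\big)\lesssim|I|.\qquad∎$$

### 4.4 Proof of Proposition 3.2

Call a point a *junction* if it lies in the closures of three subdomains. Any three subdomains share at most two boundary points, since otherwise $K_{3,3}$ could be drawn in the plane. Hence there are finitely many junctions.

By connectedness, an arc of $\partial\Omega_j$ without junctions lies in the boundary of exactly one other subdomain. That boundary is also locally a Lipschitz graph. So the third condition for flatness holds for each short interval $I$ whose distance from the junctions exceeds a large multiple of $|I|$.

Fix finitely many boundary charts for each bounded $\Omega_j$ before dilation. Apply (H3) in each chart, with $\eta$ from Lemma 4.7. Declare as exceptional also the intervals that are shorter than $\ell_*/\eta$, longer than $\eta^2L$, or too close to a junction. Those of length at least $\ell_*$ form a Carleson family. The remaining intervals split into $\eta$-flat trees whose tops are again Carleson. The packing constants do not depend on $L$, $M$ or $\epsilon$.

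Apply Lemma 4.7 to the trees and Lemma 4.5 to the exceptional boxes. Use $\mu\le K$ for intervals shorter than $\ell_*$. For every dyadic interval $I$, this gives

$$\mu\{x_1\in I,\ 0<x_2-\phi(x_1)\le|I|\}\lesssim(\epsilon M+C_\epsilon)|I|.$$

The intersection of a disc of radius $r\gtrsim1$ with a bounded $\Omega_j$ is covered by boundedly many such sets and discs as in Lemma 4.5, all of size $\lesssim r$. For bounded $r$, and in the layer of bounded width outside $B_L$ that meets $\operatorname{supp}\mu$, the bound $\mu\le K$ suffices.

Consequently $M\le C(\epsilon M+C_\epsilon)$ with $C$ independent of $\epsilon$. The choice $\epsilon=1/(2C)$ proves Proposition 3.2 and completes the proof of Theorem 3.1. ∎

## 5 Stability of the transmission problem

We return to the original variables.

*Proof of Theorem 1.1.* Let first $s=\pm\mathrm ik$ with $k\ge1/2$, and let $u$ be a radiating solution with $F\in H^1(B_R)'$. Polynomial factors in $k$ are irrelevant, so we use unweighted norms. All radii below may be enlarged, and we assume $R\ge1$.

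*Step 1* (reduction to an annulus). Let $u_1\in H^1(\mathbb R^2)$ solve $-\operatorname{div}(\mathbb A\nabla u_1)+u_1=F$. Let $\zeta\in C_c^\infty(B_{3R})$ equal one on $B_{2R}$. Theorem 3.1 for $\zeta(u-u_1)$ and an interior estimate give

$$\|u\|_{H^1(B_R)}\le e^{C_1k}\big(\|F\|+\|u\|_{L^2(B_{4R}\setminus B_{3R/2})}\big).\tag{5.1}$$

*Step 2* (exterior expansion). For $r\ge R$, write $u=\sum_lc_lH_{|l|}(kr)e^{\mathrm il\theta}$ with the radiating Hankel functions. The Wronskian identity and the imaginary part of the weak formulation give

$$4\sum_l|c_l|^2\le\|F\|\,\|u\|_{H^1(B_R)}.$$

Let $T\ge16R$. For $0\le l\le Tk$ and $r\ge R$, the three-term recurrence gives $|H_l(kr)|\le e^{C_Tk}$.

For $l>Tk$, the function $y(r)=|H_l(kr)|$ decreases by Nicholson's formula. Bessel's equation gives $(r\partial_r)^2y\ge(l/2)^2y$ on $[R,8R]$. Comparison with $y(R)\big((R/r)^{l/2}+(r/8R)^{l/2}\big)$ shows $y(r)\le2(2/3)^{l/2}y(R)$ on $[3R/2,4R]$. Hence

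$$\|u\|^2_{L^2(B_{4R}\setminus B_{3R/2})}\le e^{C_T'k}\|F\|\,\|u\|_{H^1(B_R)}+C(2/3)^{Tk}\|u\|^2_{H^1(B_R)}.$$

For large fixed $T$, this and (5.1) give $\|u\|_{H^1(B_R)}\le e^{Ck}\|F\|$. Uniqueness follows, and the Fredholm alternative gives existence [GHS25, Thm. 3.4].

*Step 3* (complex wavenumbers). The free solution operator $\mathcal N_0(s)$ is holomorphic on $|s\pm\mathrm ik|\le1/4$. By its explicit kernel, its norm there is polynomially bounded in $k$. Let

$$\mathcal V(s)=-\operatorname{div}((\mathbb A-\mathbb I)\nabla\,\cdot\,)+s^2(p-1).$$

Then $\mathcal N=(1+\mathcal N_0\mathcal V)^{-1}\mathcal N_0$, and $(1+\mathcal N_0\mathcal V)^{-1}=1-\mathcal N\mathcal V$ on the imaginary axis. A Neumann series continues $\mathcal N$, with an exponential bound, to $|s\pm\mathrm ik|<e^{-Ck}$. For all other $s$ in the theorem, $\operatorname{Re}s\ge e^{-C|s|}$, and the coercivity bound $C_{\mathcal N}(s)\lesssim|s|/\operatorname{Re}s$ applies. ∎

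Let $\mathsf C_j(s)$ be the variational Calderón operators of [GHS25] for the coefficients $\mathbb A$ and $p$. Let $\mathbb X(\Sigma)$ and $\mathbf X_0(\Sigma)$ be the multi-trace and single-trace spaces of that paper, with their weighted norms.

**Corollary 5.1 (skeleton integral equations).** *Let $\operatorname{Re}s\ge0$ and $|s|\ge1$. Then $\|\mathsf C_j(s)\|\le e^{C|s|}$. For each $\boldsymbol g\in\mathbb X(\Sigma)$, the system*

$$(\mathsf C_j(s)-\tfrac12)\mathbf u_j=0\quad\text{for all }j,\qquad\mathbf u-\boldsymbol g\in\mathbf X_0(\Sigma)$$

*has a unique solution, and $\|\mathbf u\|_{\mathbb X(\Sigma),s}\le e^{C|s|}\|\boldsymbol g\|_{\mathbb X(\Sigma),s}$.*

*Proof.* Insert Theorem 1.1 into [GHS25, Lem. 4.9 and Thm. 5.1]. ∎

**Remark 5.2 (optimality).** The classical whispering gallery modes attain the exponential rate. Let $\mathbb A=\mathbb I$, with $p=16$ in $B_1$ and $p=1$ elsewhere. Let $y(r)e^{\mathrm il\theta}$ be the first Dirichlet eigenfunction in $B_2$ with angular index $l$. For large $l$, its wavenumber satisfies $l/8\le k_l\le l/3$. The maximum principle gives $|y(r)|\le r^{-l/2}|y(1)|$ on $[1,2]$. A cutoff in $3/2<r<2$ therefore produces an exponentially small source, so $C_{\mathcal N}(\mathrm ik_l)\ge e^{ck_l}$.
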